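\documentclass{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.35cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\POSCH}{\mathsf{PosComp}}
\newcommand{\COMPHAUS}{\mathsf{CompHaus}}
\newcommand{\catE}{\mathsf{E}}
\newcommand{\catA}{\overline{\mathsf{A}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\CoAlg}{CoAlg}

\title[Congruences on $C(X)$]{Congruences on $C(X)$:\\ a short proof of the duality for partially ordered compact spaces}
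\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hofmann, Neves and Nora proved that the category of partially ordered compact
  spaces is dually equivalent to an $\aleph_1$-ary quasivariety with explicitly
  given operations, and Abbadini showed that this dual is even a variety. In
  this note we obtain both facts, for the original operations, from Nachbin's
  version of Urysohn's lemma and two short compactness arguments. The central
  step is a direct description of the congruences on the algebra of monotone
  continuous maps into $[0,1]$. We also deduce the duality for Vietoris
  coalgebras and the description of the $\aleph_1$-copresentable spaces.
\end{abstract}

\maketitle

\section{Introduction}

Compact Hausdorff spaces have an algebraic dual, provided that operations of
countable arity are allowed: $\COMPHAUS^\op$ is monadic over sets \cite{Dus69},
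generating operations are given in \cite{Isb82}, and axioms in \cite{MR17}. The
corresponding facts for Nachbin's category $\POSCH$ of partially ordered compact
spaces are more recent. Specifically,
\begin{itemize}
\item in \cite[Theorem~3.15]{HNN18} the interval $[0,1]$ is equipped with some
  finitary operations and one of countable arity, and the subalgebras of its
  powers are shown to form an $\aleph_1$-ary quasivariety equivalent to
  $\POSCH^\op$; the proof relies on the enriched duality theory of \cite{HN18};
\item $\POSCH^\op$ is identified as a variety in \cite{Abb19}, by means of a
  list of axioms and a subdirect representation of their models, and a finite
  axiomatisation is found in \cite{Abb21};
\item a shorter proof, which does not single out generating operations, is given
  in \cite{AR20}; it verifies the categorical characterisation of varieties,
  using Nachbin's extension theorem, a description of pushouts and an analysis
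  of closed preorders on $X+X$; and
\item this categorical approach is extended to metric compact Hausdorff spaces
  in \cite{AH25,AH26}.
\end{itemize}

In this note we prove the theorem of \cite{HNN18}, with the same operations and
the same functor, in the stronger form with ``variety'' in place of
``quasivariety'' (Theorem~\ref{thm:main}). Write $CX$ for the algebra of
monotone continuous maps $X\to[0,1]$. The infinitary operation makes every
subalgebra of a power of $[0,1]$ uniformly closed. Our point of departure is
that \emph{a congruence on $CX$ is such a subalgebra}, so that it can be
determined by approximation. A finite chain of lattice expressions then shows
that every congruence is ``agreement on a closed subset''. Together with a
Stone--Weierstra\ss{} argument, this one fact gives the fullness of $C$, its
essential image and the bound $\aleph_1$. Beyond elementary topology, the only
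result we quote for this is the ordered Urysohn lemma. In particular, we need no
enriched categories, subdirect representations, colimits in $\POSCH$,
copresentability of $[0,1]$, or categorical characterisation of
(quasi)varieties.

Several ingredients are borrowed. Computing limits with an infinitary operation
is an idea of \cite{Isb82}, and the monotone operation used here is that of
\cite{HNN18}. Proposition~\ref{prop:sw} is the Stone--Weierstra\ss{} theorem of
\cite{HN18}, which we prove by the classical method of \cite{Sto48}. The
correspondence between congruences and closed subsets appears, in terms of
equivalence corelations, in \cite{AR20}; and deriving a duality from a
Nullstellensatz for free algebras is a well-known strategy (see
\cite{CMS21}). Our contribution is the direct proof of this correspondence
(Proposition~\ref{prop:cong}) and the resulting short route to the
theorem. Unlike \cite{Abb19,Abb21}, we do not look for a small set of axioms: we
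take all equations which hold in $[0,1]$.

The proof is complete at the end of Section~\ref{sec:variety}. The last two
sections derive from it the results of \cite{HNN18} on Vietoris coalgebras and
on $\aleph_1$-copresentable spaces.

\section{Preliminaries}

We begin by fixing terminology for ordered spaces and for infinitary algebras.

\begin{definition}
  A \df{partially ordered compact space} is a compact space $X$ with a partial
  order which is closed as a subset of $X\times X$. These spaces and the
  monotone continuous maps form the category $\POSCH$.
\end{definition}

Such a space is Hausdorff. Examples are $[0,1]$ with its usual topology and the
order $\le$, its powers, and their closed subsets. (Using $\ge$ instead, as in
\cite{HNN18}, amounts to composing with the automorphism of $\POSCH$ which
reverses all orders.) We put $CX=\POSCH(X,[0,1])$, and call a subset
$S\subseteq CX$ \df{initial} whenever, for all $x\nleq y$ in $X$, there is some
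$a\in S$ with $a(x)>a(y)$.

\begin{theorem}\label{thm:nachbin}
  Let $X$ be a partially ordered compact space, and let $L$ be a closed lower
  subset disjoint from a closed upper subset $U$. Then some $a\in CX$ is $0$ on
  $L$ and $1$ on $U$. In particular, $CX$ is initial.
\end{theorem}
\begin{proof}
  See \cite[Chapter~I, Theorems~1 and~4]{Nac65}. For the last assertion take
  $L={\downarrow}y$ and $U={\uparrow}x$.
\end{proof}

\begin{lemma}\label{lem:initial}
  Let $X$ and $Y$ be in $\POSCH$ and let $S\subseteq CX$ be initial. Then the
  canonical map $X\to[0,1]^S$ is an embedding for the order and for the
  topology. Hence a map $\varphi\colon Y\to X$ is monotone and continuous as
  soon as $a\cdot\varphi\in CY$ for all $a\in S$.
\end{lemma}
\begin{proof}
  The canonical map is an order embedding by definition, and so it is a
  continuous injection from a compact space to a Hausdorff space.
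\end{proof}

Consider now a signature whose operations have at most countable arity. By
induction, every term contains at most countably many variables. A class of
algebras is an \df{$\aleph_1$-ary variety} if it is defined by equations, and an
\df{$\aleph_1$-ary quasivariety} if it is defined by implications between
equations with at most countably many premises. A \df{congruence} on $A$ is an
equivalence relation which is a subalgebra of $A\times A$; it is therefore
compatible with all terms. For an algebra $D$ and a set $I$, the \df{term
  functions} $t^D\colon D^I\to D$ form the subalgebra $T_I$ of $D^{D^I}$
generated by the projections.

\begin{remark}\label{rem:free}
  Assume that $A$ satisfies all equations valid in $D$. For every map
  $v\colon I\to A$, the assignment $t^D\mapsto t^A(v)$ is then a well-defined
  homomorphism $T_I\to A$. Thus $T_I$ is free on $I$ among these algebras and,
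  taking for $v$ the identity, $A$ is a quotient of $T_A$.
\end{remark}

\section{The variety $\POSCH^\op$}\label{sec:variety}

Throughout, $+$ and $-$ have their usual meaning for real numbers, $\vee$ and
$\wedge$ denote maximum and minimum, and
\[
  v\odot u=0\vee(v+u-1),\qquad v\pitchfork u=1\wedge(v+1-u),\qquad
  v\ominus u=v\odot(1-u)=0\vee(v-u).
\]
Following \cite{HNN18}, we regard $[0,1]$ as an algebra with
\begin{itemize}
\item the constants $0$ and $1$ and the binary operations $\vee$ and $\odot$;
\item the truncated translations $-\odot u$ and $-\pitchfork u$, for every
  $u\in[0,1]$;
\item the operation $\delta\colon[0,1]^\N\to[0,1]$ given by
  \[
    \delta((u_n)_{n\in\N})=\inf_{n\in\N}\,(m_n+2^{1-n}),
    \qquad\text{where } m_n=u_0\vee\dots\vee u_n.
  \]
\end{itemize}
Note that every constant $u=1\odot u$ is given by a term.

\begin{remark}
  Put $w_n=\min_{k\le n}(m_k+2^{1-k})$. Since $(m_n)_n$ is increasing,
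  $w_n-2^{1-n}\le\delta\le w_n$; hence $\delta$ is a uniform limit of monotone
  continuous maps. Moreover, $v_n=w_n-2^{1-n}$ satisfies $v_0=m_0$ and
  $v_{n+1}=m_{n+1}\wedge(v_n+2^{-n})$. In \cite{HNN18}, $\delta$ is defined as
  the limit of this recursion, so the two definitions agree.
\end{remark}

\begin{definition}
  Let $\catE$ be the $\aleph_1$-ary variety of those algebras of this signature
  which satisfy all equations valid in $[0,1]$.
\end{definition}

All operations are monotone and continuous. Therefore $CX$ is a subalgebra of
$[0,1]^X$, and $C\varphi(f)=f\cdot\varphi$ defines a functor
\[
  C\colon\POSCH^\op\longrightarrow\catE.
\]
The purpose of $\delta$ is the following lemma.

\begin{lemma}\label{lem:closed}
  For every set $S$, every subalgebra $A$ of $[0,1]^S$ is closed under uniform
  limits.
\end{lemma}
\begin{proof}
  Let $f\in[0,1]^S$ and $f_n\in A$ with $|f-f_n|\le2^{-n}$. Then
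  $g_n=f_n\ominus2^{-n}$ is in $A$ and $f-2^{1-n}\le g_n\le f$. Hence
  $f\le(g_0\vee\dots\vee g_n)+2^{1-n}\le f+2^{1-n}$ for all $n$, and so
  $f=\delta((g_n)_n)\in A$.
\end{proof}

We apply this lemma twice, first to subalgebras of $CX$ and then to congruences.

\begin{proposition}\label{prop:sw}
  Let $X$ be a partially ordered compact space and $A$ an initial subalgebra of
  $CX$. Then $A=CX$.
\end{proposition}
\begin{proof}
  Let $f\in CX$ and $\eps>0$. Fix $x\in X$ and consider the compact set
  $K=\{y\mid f(y)\le f(x)-\eps\}$. For $y\in K$ we have $x\nleq y$, so there is
  some $a\in A$ with $a(y)<a(x)$; replacing $a$ by $a\pitchfork a(x)$, we may
  assume that $a(x)=1$. Finitely many of the open sets $\{a<1\}$ cover $K$, and
  the $\odot$-product $b\in A$ of the corresponding maps satisfies $b(x)=1$ and
  $b<1$ on $K$ (the empty product being $1$). By compactness, the power
  $b^{\odot n}=0\vee(1-n(1-b))$ vanishes on $K$ for some $n$. Then
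  $g_x=b^{\odot n}\odot f(x)\in A$ is $0$ on $K$ and at most $f(x)$ elsewhere,
  so that
  \[
    g_x\le f+\eps\qquad\text{and}\qquad g_x(x)=f(x).
  \]
  Finitely many of the open sets $\{g_x>f-\eps\}$ cover $X$, and the join
  $g\in A$ of the corresponding maps satisfies $|f-g|\le\eps$. By
  Lemma~\ref{lem:closed}, $f\in A$.
\end{proof}

\begin{corollary}\label{cor:terms}
  For every set $I$, the algebra of term functions $[0,1]^I\to[0,1]$ is
  $C([0,1]^I)$. For every closed subset $Z$ of a partially ordered compact space
  $X$, the restriction map $CX\to CZ$ is surjective.
\end{corollary}
\begin{proof}
  The projections form an initial subset of $C([0,1]^I)$, and the image of $CX$
  is initial in $CZ$ by Theorem~\ref{thm:nachbin}.
\end{proof}

Consequently, a congruence on $CX$ is compatible with \emph{every} monotone
continuous map $[0,1]^n\to[0,1]$, applied pointwise; for instance, with $\wedge$
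and with arithmetic means. We come now to the central step.

\begin{proposition}\label{prop:cong}
  Let $X$ be a partially ordered compact space and $\sim$ a congruence on
  $CX$. Consider the closed set
  \[
    Z=\{x\in X\mid a(x)=b(x)\text{ whenever }a\sim b\}.
  \]
  Then $f\sim g$ if and only if $f$ and $g$ agree on $Z$.
\end{proposition}
\begin{proof}
  One implication is trivial. Assume that $f$ and $g$ agree on $Z$. We claim
  that
  \[
    f\sim f\vee(g-\eps)\qquad\text{for every }\eps>0.
  \]
  This suffices: $\sim$ is a subalgebra of $[0,1]^X\times[0,1]^X=[0,1]^{X+X}$,
  so Lemma~\ref{lem:closed} gives $f\sim f\vee g$, and by symmetry
  $g\sim f\vee g$.

  The compact set $K=\{g\ge f+\eps\}$ is disjoint from $Z$. We may assume that
  it is not empty, since otherwise the claim reads $f\sim f$. For each point of
  $K$ there is a pair $a\sim b$ which differs at that point; passing to
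  $a\wedge b\sim a\vee b$, we may assume that $a\le b$. Finitely many of the
  open sets $\{a<b\}$ cover $K$, and the arithmetic mean of the corresponding
  pairs is a single pair $a\sim b$ with $a<b$ on $K$. By compactness, there is
  some $n\ge1$ with
  \[
    a+\tfrac1n\le b\quad\text{on }K.
  \]
  We now slide $a$ and $b$ upwards through the gap between $f$ and $g-\eps$. For
  every integer $k$, put
  \[
    p_k=f\vee\bigl((g-\eps)\wedge(a+\tfrac kn)\bigr)
    \qquad\text{and}\qquad
    q_k=f\vee\bigl((g-\eps)\wedge(b+\tfrac kn)\bigr).
  \]
  These arise by applying one monotone continuous map $[0,1]^3\to[0,1]$ to
  $(f,g,a)$ and to $(f,g,b)$, hence $p_k\sim q_k$. Moreover,
  \[
    p_k\le p_{k+1}\le q_k;
  \]
  on $K$ this holds by the choice of $n$, and outside $K$ all three maps are
  equal to $f$. Therefore
  \[
    p_{k+1}=p_{k+1}\vee p_k\sim p_{k+1}\vee q_k=q_k\sim p_k,
  \]
  and we conclude that $f=p_{-n}\sim p_n=f\vee(g-\eps)$.
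\end{proof}

\begin{theorem}\label{thm:main}
  The functor $C\colon\POSCH^\op\to\catE$ is an equivalence. Moreover, an
  algebra belongs to the $\aleph_1$-ary variety $\catE$ if and only if its
  homomorphisms into $[0,1]$ separate points.
\end{theorem}
\begin{proof}
  The functor $C$ is faithful by Theorem~\ref{thm:nachbin}.

  To see that $C$ is full, let $h\colon CX\to CY$ be a homomorphism and
  $y\in Y$. By Proposition~\ref{prop:cong}, the kernel $\sim$ of the
  homomorphism $f\mapsto h(f)(y)$ is agreement on some $Z\subseteq X$. Since
  $0\not\sim1$, we can pick a point $\varphi(y)\in Z$. Homomorphisms preserve
  all constants, so every $f\in CX$ is congruent to the constant $h(f)(y)$, and
  therefore $f(\varphi(y))=h(f)(y)$. Thus $f\cdot\varphi=h(f)\in CY$ for all
  $f\in CX$. By Lemma~\ref{lem:initial}, $\varphi\colon Y\to X$ is in $\POSCH$,
  and $h=C\varphi$.

  Let now $A$ be in $\catE$. By Remark~\ref{rem:free} and
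  Corollary~\ref{cor:terms}, there is a surjective homomorphism
  $C([0,1]^A)\to A$. By Proposition~\ref{prop:cong}, it has the same kernel as
  the restriction map $C([0,1]^A)\to CZ$, for some closed
  $Z\subseteq[0,1]^A$. The latter is surjective too, hence $A\cong CZ$.

  Finally, the evaluation maps separate the points of $CZ$. Conversely, an
  algebra whose homomorphisms into $[0,1]$ separate points embeds into a power
  of $[0,1]$, and so belongs to $\catE$.
\end{proof}

\begin{remark}
  The theorem above contains \cite[Theorem~3.15]{HNN18}. There one starts with a
  certain $\aleph_1$-ary quasivariety $\catA$ of our signature which contains
  $[0,1]$, and $\catA_0$ consists of those of its members whose homomorphisms
  into $[0,1]$ separate points. Since $\catA$ contains all subalgebras of powers
  of $[0,1]$, we have $\catA_0=\catE$. Hence $C\colon\POSCH^\op\to\catA_0$ is an
  equivalence and $\catA_0$ is an $\aleph_1$-ary quasivariety. It is closed in
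  $\catA$ under $\aleph_1$-directed colimits, because these are formed on the
  underlying sets and every equation has at most countably many variables.
\end{remark}

\section{Vietoris coalgebras}

We next pass from spaces to coalgebras. With our choice of order on $[0,1]$, the
Vietoris functor $V\colon\POSCH\to\POSCH$ (see \cite{Sch93,HN18}) takes the
following form. The space $VX$ consists of the closed lower subsets of $X$,
ordered by inclusion; its topology is generated by the sets
$\{L\mid L\cap U\ne\varnothing\}$ with $U$ open upper and
$\{L\mid L\cap K=\varnothing\}$ with $K$ closed upper; and
$V\varphi(L)={\downarrow}\varphi[L]$. The category $\CoAlg(V)$ has as objects
the morphisms $\alpha\colon X\to VX$, and as arrows $(X,\alpha)\to(Y,\beta)$ the
morphisms $\varphi\colon X\to Y$ with $\beta\cdot\varphi=V\varphi\cdot\alpha$.

For $f\in CX$ and $L\in VX$ we put $\hat f(L)=\sup_{x\in L}f(x)$, computed in
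$[0,1]$. The map $\hat f$ is monotone, and taking $U=\{f>u\}$ and $K=\{f\ge u\}$
shows that it is continuous. By Theorem~\ref{thm:nachbin}, the maps $\hat f$
form an initial subset of $CVX$. The following lemma and the idea of its proof
come from \cite{HN18}.

\begin{lemma}\label{lem:sup}
  A map $\Phi\colon CX\to[0,1]$ is of the form $f\mapsto\hat f(L)$, for a
  necessarily unique $L\in VX$, if and only if, for all $f,g\in CX$ and
  $u\in[0,1]$,
  \begin{equation}\label{eq:modal}
    \Phi(f\vee g)=\Phi f\vee\Phi g,\qquad \Phi(f\odot u)=\Phi f\odot u,\qquad
    \Phi(f\odot g)\le\Phi f\odot\Phi g.
  \end{equation}
\end{lemma}
\begin{proof}
  The conditions are clearly necessary. Assume that they hold; then $\Phi$ is
  monotone and $\Phi0=0$. Let $L\in VX$ be the set of common zeros of all $g$
  with $\Phi g=0$. From $\Phi(f\ominus\Phi f)=0$ we get $\hat f(L)\le\Phi f$.
  Suppose that $\hat f(L)<u<\Phi f$. The compact set $K=\{f\ge u\}$ is disjoint
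  from $L$, so a finite join provides some $g$ with $\Phi g=0$ and $g\ge\eta$ on
  $K$, where $0<\eta\le1$. The map $b=g\pitchfork\eta$ is $1$ on $K$, and
  $b\odot\eta\le g$ gives $\Phi b\le1-\eta$. Hence $\Phi(b^{\odot n})=0$ for
  some $n$. Since $f\ominus u\le b^{\odot n}$, we obtain $\Phi f\le u$, a
  contradiction.
\end{proof}

The quasivariety version of the next result is in \cite{HNN18}; for monadicity
theorems covering several Vietoris functors we refer to \cite{AD23}.

\begin{theorem}
  The category $\CoAlg(V)$ is dually equivalent to the $\aleph_1$-ary variety of
  algebras in $\catE$ with an additional unary operation $\Phi$ satisfying
  \eqref{eq:modal}.
\end{theorem}
\begin{proof}
  The inequality in \eqref{eq:modal} can be written as an equation using
  $\vee$. By Lemma~\ref{lem:sup}, applied at each point of $X$, and
  Lemma~\ref{lem:initial}, the formula $\Phi f=\hat f\cdot\alpha$ defines a
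  bijection between morphisms $\alpha\colon X\to VX$ and maps
  $\Phi\colon CX\to CX$ satisfying \eqref{eq:modal}. For $\varphi\colon X\to Y$
  and $f\in CY$ we have $\hat f\cdot V\varphi=\widehat{f\cdot\varphi}$. Since
  the maps $\hat f$ separate points, $\beta\cdot\varphi=V\varphi\cdot\alpha$
  holds precisely when $C\varphi$ preserves $\Phi$. The assertion now follows
  from Theorem~\ref{thm:main}.
\end{proof}

\section{$\aleph_1$-copresentable spaces}

By Theorem~\ref{thm:main}, a space $X$ is $\aleph_1$-copresentable in $\POSCH$
precisely when $CX$ is $\aleph_1$-presentable in $\catE$. In an $\aleph_1$-ary
variety, this means having a presentation by at most countably many generators
and relations (see \cite[Chapter~3]{AR94}). As in \cite{HNN18}, we call $X$
\df{metrisable} if there is a map $d\colon X\times X\to[0,1]$ which satisfies
the triangle inequality, vanishes exactly at the pairs with $x\le y$, and whose
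symmetrisation $d(x,y)\vee d(y,x)$ induces the topology. The equivalence of (i)
and (ii) below is due to \cite{HNN18}; for (iii), compare \cite{HN23,AH26}.

\begin{theorem}
  For a partially ordered compact space $X$, the following are equivalent.
  \begin{enumerate}[(i)]
  \item $X$ is $\aleph_1$-copresentable in $\POSCH$.
  \item $X$ is metrisable.
  \item The underlying topological space of $X$ is metrisable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (i), and let $(a_n)_{n\in\N}$ generate $CX$. Since term functions are
  monotone and $CX$ is initial, the set of these generators is initial. By
  Lemma~\ref{lem:initial}, the map
  $d(x,y)=\sum_n2^{-n-1}(a_n(x)\ominus a_n(y))$ has the properties required in
  (ii). Trivially, (ii) implies (iii).

  Assume (iii). Then $CX$ is separable in the uniform metric, and hence
  countably generated by Lemma~\ref{lem:closed}. So there is a surjective
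  homomorphism from the free algebra $C([0,1]^\N)$ onto $CX$. Its kernel is a
  subspace of the separable metric space $C([0,1]^\N)^2$, and therefore has a
  countable dense subset. By Lemma~\ref{lem:closed} again, this subset generates
  the kernel, which proves (i).
\end{proof}

\end{document}
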